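# An elementary classification of the reductions of a two-dimensional sine-Gordon system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conte and Grundland showed that the reductions of the Konopelchenko–Rogers system to ordinary differential equations all degenerate from a master reduction to Chazy's equation $C_{\rm VI}$, an algebraic transform of the general sixth Painlevé equation. We give a short proof, based on one change of coordinates. It needs no Painlevé test, no classification tables and no computer algebra. It also shows that one of their assertions must be corrected: the master reduction leaves three of the four parameters of $C_{\rm VI}$ free, not all four.

*Keywords:* Konopelchenko–Rogers system, direct method, Chazy equations, Painlevé equations.

## 1. Introduction: the system and its reductions

The sine-Gordon equation of surface theory has an integrable extension to three independent variables, due to Konopelchenko and Rogers [2]. In the variables of [3] it reads

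$$u_{xyt}+u_xv_{yt}+u_yv_{xt}=0,\qquad (v_{xy}-u_xu_y)_t=0. \tag{1}$$

It keeps its form when each of $x,y,t$ is replaced by a function of itself.

Clarkson, Mansfield and Milne [4] found solutions in terms of $P_{\rm II}$, $P_{\rm III}$ and $P_{\rm V}$, and Lou [5] found several autonomous reductions. The classification is due to Conte and Grundland [1]. They apply the Painlevé test to a candidate system of ODEs, identify the survivors in the classical tables, and then solve seven determining PDEs case by case.

Throughout, functions are complex analytic and we work near a generic point. As in [1], and in the spirit of the direct method [6], a *reduction* is a noncharacteristic substitution

$$u=c_uU(\xi)+A,\qquad v=c_vV(\xi)+B,\qquad c_uc_v\,\xi_x\xi_y\xi_t\ne0, \tag{2}$$

where $\xi,c_u,c_v,A,B$ are functions of $(x,y,t)$, with the following property. After division by the coefficients of $U'''$ and $V'''$ respectively, the two equations (1) have coefficients depending on $\xi$ only.

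Two reductions are *equivalent* if they differ by the above changes of $x,y,t$, a change of $\xi$, or affine changes of $U$ and $V$ with coefficients depending on $\xi$. Only $A$ and $D=B_t$ matter, each up to an added function of $t$.

**Theorem.**

(i) *Every reduction is equivalent to one with $c_u=c_v=1$ whose reduced system, for $p=U'$ and $q=V'$, is*

$$(p'+fp)'+2pq'=\frac{2\kappa q+\lambda}{s^2},\qquad (q'+fq-p^2)'=-\frac{2\kappa^2g+\mu}{s^2}. \tag{3}$$

*Here $k,\kappa,\lambda,\mu$ are constants, $s''=k^2s$, $f=s'/s$ and $g'=1/s^2$. The quantities $c=s'^2-k^2s^2$ and $f_0=f+cg$ are then constant.*

(ii) *The system (3) comes from a reduction if and only if*

$$\Delta\equiv c^2\lambda+2c\kappa\mu+4f_0\kappa^3=0. \tag{4}$$

*The corresponding substitutions are listed in Section 3.2.*

(iii) *In the master case $kc\neq0$, the system (3) is integrated by $C_{\rm VI}$, which is an algebraic transform of the most general $P_{\rm VI}$. Every reduced system is a limit of reduced systems of master reductions.*

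(iv) *The reductions lead to the following equations. Their parameters are arbitrary, up to scalings, except for the restrictions shown.*

| $s$ | Equations | Restriction due to (4) |
|---|---|---|
| $\sinh\xi$ | $C_{\rm VI}$, $P_{\rm VI}$ | $d_3=0$, $\ \alpha+\beta=0$ |
| $\xi$ | $P_{\rm V}$, $P_{\rm III}$ | $\alpha+\beta=0$, resp. $\beta=0$ |
| $e^\xi$ | $C_{\rm III}$, $P_{\rm III}$ | none |
| $1$ | $P_{\rm IV}$, $P_{\rm II}$, elliptic | none |

Parts (i)–(iii) contain the result announced in the abstract of [1]. The body of [1] asserts in addition that the parameters of $C_{\rm VI}$ and $P_{\rm V}$ are unrestricted. **That assertion is false**, by (ii) and (iv). Section 3.3 shows that the formulae of [1] themselves imply the restriction.

Section 2 derives (3) and integrates it. Section 3 decides which of these systems occur. The normalization of Step 1 and the first integrals of Step 3 are essentially those of [1], and are derived again here. The simplification comes from Step 2.

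## 2. Possible reductions

### 2.1. Step 1. Normalization

In the first equation, the coefficient of $U'V''$ is $2c_v$ times that of $U'''$. In the second, the coefficient of $U'U''$ is $-2c_u^2/c_v$ times that of $V'''$. So $c_u,c_v$ are functions of $\xi$, and we may take $c_u=c_v=1$. Put

$$\rho=\xi_x\xi_y,\qquad m=\xi_t,\qquad \langle\varphi,\psi\rangle=\varphi_x\psi_y+\varphi_y\psi_x .$$

The first equation becomes

$$\begin{aligned}\rho m(p''+2pq')&+(m\xi_{xy}+\rho_t)p'+\rho_t\,pq+m\langle\xi,A\rangle q'\\&+(\xi_{xyt}+\langle\xi,D\rangle)p+\langle A,m\rangle q+A_{xyt}+\langle A,D\rangle=0.\end{aligned} \tag{5}$$

Each coefficient, divided by $\rho m$, is a function of $\xi$. We use four of them in turn.

- *Coefficient of $pq$.* Replacing $\xi$ by $\varphi(\xi)$ adds $2m\varphi''/\varphi'$ to $\rho_t/\rho$. So we can make $\rho_t=0$.
- *Coefficient of $p'$.* It now gives $\xi_{xy}=f(\xi)\rho$, whence $\xi_{xyt}=f'\rho m$.
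- *Coefficient of $q'$.* Adding $\varphi(\xi)$ to $A$ adds $2\rho\varphi'$ to $\langle\xi,A\rangle$. So we can make $\langle\xi,A\rangle=0$.
- *Coefficient of $p$.* Adding $\varphi(\xi)$ to $B$ adds $2\rho m\varphi''$ to $\langle\xi,D\rangle$. So we can make $\langle\xi,D\rangle=0$.

Since $\rho_t=\langle\xi,m\rangle$, we have obtained

$$\xi_{xy}=f(\xi)\rho,\qquad \langle\xi,m\rangle=\langle\xi,A\rangle=\langle\xi,D\rangle=0. \tag{6}$$

The system (1) now reads

$$\begin{aligned}(p'+fp)'+2pq'+\frac{\langle A,m\rangle q+A_{xyt}+\langle A,D\rangle}{\rho m}&=0,\\ (q'+fq-p^2)'+\frac{D_{xy}-(A_xA_y)_t}{\rho m}&=0.\end{aligned} \tag{7}$$

### 2.2. Step 2. Separation of variables

At fixed $t$, the equations for $\xi$ form a d'Alembert–Hamilton system (see [7] for their history). We use the associated polar coordinates.

Choose $s(\xi)$ with $s'/s=f$. By (6), $(\xi_x/s)_y=(\xi_y/s)_x=0$, so there is a function $\eta$ with

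$$\eta_x=\xi_x/s,\qquad \eta_y=-\xi_y/s. \tag{8}$$

Take $(\xi,\eta,\tau=t)$ as coordinates. Subscripts $x,y,t$ still refer to the old ones. With $n=\eta_t$,

$$\partial_x=\xi_x(\partial_\xi+s^{-1}\partial_\eta),\qquad \partial_y=\xi_y(\partial_\xi-s^{-1}\partial_\eta),\qquad \partial_t=\partial_\tau+m\partial_\xi+n\partial_\eta .$$

Thus $\langle\xi,\varphi\rangle=2\rho\varphi_\xi$, and (6) says that **$m$, $A$ and $D$ do not depend on $\xi$**. Any two functions independent of $\xi$ satisfy

$$\langle\varphi,\psi\rangle=-2\rho\,\varphi_\eta\psi_\eta/s^2,\qquad \varphi_{xy}=-\rho\,\varphi_{\eta\eta}/s^2. \tag{9}$$

Differentiating (8) in $t$ gives $n_\xi\pm n_\eta/s=m_\eta/s^2\mp fm/s$, that is,

$$n_\xi=m_\eta/s^2,\qquad n_\eta=-fm .$$

Cross-differentiation gives $m_{\eta\eta}/m=-s^2f'$. The left side is independent of $\xi$ and the right side depends on $\xi$ alone, so both equal a constant $c$. Then $(f'+f^2)'=(s^2f')'/s^2=0$. Hence $s''=k^2s$ for a constant $k$, and $c=s'^2-k^2s^2$. With $g'=1/s^2$ we get

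$$m_{\eta\eta}=cm,\qquad f=f_0-cg,\qquad n=g\,m_\eta+n_0(\eta,\tau),\qquad n_{0,\eta}=-f_0m. \tag{10}$$

Put $a=A_\eta$, $e=D_\eta$ and $b=a_\tau+(n_0a)_\eta$. By (9), the coefficient of $q$ in (7) is $-2am_\eta/(ms^2)$. It depends on $\xi$ alone exactly when $am_\eta=\kappa m$ for a constant $\kappa$. Using this relation and $n_\eta=-fm$, we find

$$\begin{aligned}(a/s)_t&=\frac{a_\tau+(na)_\eta}{s}=\frac{b+\kappa gm_\eta}{s},\\ (a_\eta/s^2)_t&=\frac{(a_\tau+(na)_\eta)_\eta-n_{\eta\eta}a}{s^2}=\frac{b_\eta+\kappa f_0m}{s^2}.\end{aligned} \tag{11}$$

By (9) and (11), the two terms of (7) that are free of $p,q$ equal

$$-\frac1{s^2}\left(\frac{b_\eta+2ae}{m}+\kappa f_0\right)\qquad\text{and}\qquad\frac1{s^2}\left(2\kappa^2g+\frac{2ab-e_\eta}{m}\right).$$

The fractions inside the parentheses are independent of $\xi$, so they must be constant. Therefore a substitution satisfying (6) is a reduction if and only if

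$$am_\eta=\kappa m,\qquad b_\eta+2ae=(\lambda-\kappa f_0)m,\qquad 2ab-e_\eta=\mu m \tag{12}$$

for some constants $\kappa,\lambda,\mu$. The reduced system is then (3). This proves (i).

**Normal forms.** The following changes preserve the form of (3) and the condition $\Delta=0$.

- Rescaling $s$, since $\Delta$ is homogeneous in $(c,\kappa,\lambda,\mu)$.
- An affine change of $\xi$, since $\Delta$ has weight 7 when $f_0,c,\kappa,\lambda,\mu$ have weights $1,2,2,3,3$.
- Adding a constant $\varepsilon$ to $g$, which adds $(c\varepsilon,-2\kappa^2\varepsilon)$ to $(f_0,\mu)$.
- Subtracting $\varepsilon$ from $q$, which adds $(2\kappa\varepsilon,-c\varepsilon)$ to $(\lambda,\mu)$.

They leave four cases.

| $s$ | $k$ | $c$ | $g$ | $f_0$ | Further normalization | $\Delta$ |
|---|---|---|---|---|---|---|
| $\sinh\xi$ | 1 | 1 | $-f$ | 0 | $\mu=0$ | $\lambda$ |
| $\xi$ | 0 | 1 | $-f$ | 0 | $\mu=0$ | $\lambda$ |
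| $e^\xi$ | 1 | 0 | $-e^{-2\xi}/2$ | 1 | | $4\kappa^3$ |
| $1$ | 0 | 0 | $\xi$ | 0 | $\lambda=\mu=0$ if $\kappa\ne0$ | $0$ |

### 2.3. Step 3. First integrals

Put $w=p-\kappa g$ and $r=q+f/2$. Let a dot denote $d/dz=s\,d/d\xi$. Then (3) becomes

$$\ddot w+2s(w+\kappa g)\dot r=2\kappa r+\lambda,\qquad \ddot r-2s(w+\kappa g)\dot w=cr+2\kappa w-\mu. \tag{13}$$

These are the equations of a particle in a quadratic potential and a magnetic field. The energy $H$ is conserved, because the magnetic force does no work. The second equation of (3) integrates at sight and gives another constant $K$:

$$\begin{aligned}H&=\dot w^2+\dot r^2-cr^2-2(2\kappa w-\mu)r-2\lambda w,\\ K&=r'+fr-w^2-(2\kappa w-\mu)g .\end{aligned} \tag{14}$$

### 2.4. Step 3, continued. Integration

We eliminate $r$. Once $w$ is known, $r$ follows from the linear equation defining $K$, so we may assume that $w$ is not constant.

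Whenever $H$ is used below, it is a nonconstant polynomial in $r$ after $\dot r$ has been eliminated by means of $K$. Hence $K$, $H$ and generic initial values of $w,\dot w$ can be prescribed freely, and we reach the general solution of each equation obtained. The standard forms are recalled in Appendix A.

Put $M=w^2+K$. When $c=1$, put also $N=r+2\kappa w$. Then (13) and (14) give

$$\begin{gathered}\dot r=sM-s'N,\qquad H=\dot w^2+\dot r^2-N^2+4\kappa^2w^2-2\lambda w,\\ \ddot w=2\kappa N-4\kappa^2w+\lambda-2(sw-\kappa s')\dot r.\end{gathered} \tag{15}$$

**1. The master case $s=\sinh\xi$.** Set

$$S=s'M-sN,\qquad \Lambda=s'w-\kappa s,\qquad \Pi(w)=M^2-4\kappa^2w^2+2\lambda w+H .$$

Since $s'^2-s^2=1$, we have $\dot r^2-N^2=S^2-M^2$, and (15) becomes

$$\dot w^2+S^2=\Pi(w),\qquad \ddot w=\tfrac12\Pi'(w)-2\Lambda S,\qquad \dot S=2\Lambda\dot w. \tag{16}$$

Therefore

$$\big(\ddot w-\tfrac12\Pi'\big)^2=4\Lambda^2\,(\Pi-\dot w^2). \tag{17}$$

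With $z=\log\tanh(\xi/2)$ we have $\cosh\xi=-\coth z$ and $\coth\xi=\cosh z$. So (17) is $C_{\rm VI}$, with

$$d_1=\kappa,\qquad d_2=2K-4\kappa^2,\qquad d_3=\lambda,\qquad d_4=K^2+H. \tag{18}$$

Appendix A transforms it into $P_{\rm VI}$.

**2. The case $s=\xi$.** Now $H$ is linear in $N$, and eliminating $N$ from (15) gives

$$\ddot w=\frac{w(\dot w^2-H-4\kappa^2K)+\lambda(K-w^2)}{M}-\xi^2wM+2\kappa\xi M .$$

If $K=-\varepsilon^2\ne0$, the substitution $w=\varepsilon(1+Y)/(1-Y)$, $X=\xi$ gives $P_{\rm V}$ with

$$\alpha-\beta=\frac{H+4\kappa^2K}{4\varepsilon^2},\qquad \alpha+\beta=-\frac{\lambda}{2\varepsilon},\qquad \gamma=4\kappa\varepsilon,\qquad \delta=2\varepsilon^2 .$$

If $K=0$, the substitution $w=Y/X$, $\xi=X^2$ gives $P_{\rm III}$ with $(\alpha,\beta,\gamma,\delta)=(8\kappa,-4\lambda,-4,-4H)$.

**3. The case $s=e^\xi$.** Step 4 will show that only $\kappa=0$ occurs. Then $r=M+\mu/(2s^2)-\dot r/s$, and (16) holds again, with

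$$S=\dot r-\mu/s,\qquad \Lambda=sw=-w/z,\qquad \Pi=H-2\mu M+2\lambda w .$$

Now (17) is $C_{\rm III}$, with an arbitrary polynomial $\Pi$ of degree at most two. Appendix A derives the general $P_{\rm III}$ from it.

**4. The case $s=1$, $\kappa\neq0$.** Here $r'=w^2+2\kappa\xi w+K$ and $4\kappa wr=w'^2+r'^2-H$. Hence

$$w''=\frac{w'^2+K^2-H}{2w}-\frac32w^3-4\kappa\xi w^2-(2\kappa^2\xi^2+K)w .$$

With $\varepsilon^2=-i\kappa$, $w=i\varepsilon Y$ and $X=\varepsilon\xi$, this is $P_{\rm IV}$ with $\alpha=iK/(2\kappa)$ and $\beta=(K^2-H)/(2\kappa^2)$.

**5. The case $s=1$, $\kappa=0$.** Here $w''=\lambda-2w(w^2+K-\mu\xi)$. If $\mu=0$, then $w$ is an elliptic function, possibly degenerate. Otherwise put $\varepsilon^3=2\mu$, $w=i\varepsilon Y$ and $X=\varepsilon(\xi-K/\mu)$. This gives $P_{\rm II}$ with $\alpha=-i\lambda/(2\mu)$.

## 3. Step 4. Admitted reductions

### 3.1. The condition $\Delta=0$ is necessary

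If $m_\eta=0$, then $c=\kappa=0$ by (10) and (12). If $m_\eta\ne0$ and $\kappa=0$, then (12) gives $a=b=0$ and $\lambda=0$. In both cases $\Delta=0$.

Suppose now that $\kappa\neq0$. Then $m_\eta\ne0$ and $a=\kappa\ell$, where $\ell=m/m_\eta$. By (10), $a_\eta=\kappa-ca^2/\kappa$. Insert this in the second identity of (11) and use the first. This gives

$$b_\eta=-2c\ell b-3\kappa f_0m. \tag{19}$$

The last two equations of (12) then become

$$\kappa e=cb+(\tfrac12\lambda+\kappa f_0)m_\eta,\qquad 2(\kappa^2+c^2)\,b=Cm_\eta, \tag{20}$$

where $C=\kappa\mu+\tfrac12c\lambda-2c\kappa f_0$. Differentiating the last equation in $\eta$ and using (19), we obtain

$$0=cC+2\kappa f_0(\kappa^2+c^2)=\tfrac12\Delta .$$

### 3.2. List of the reductions

We use the normal forms. Appendix B shows that, up to changes of $x$ and $y$, the solutions $\xi$ of (6) are the following, with $h_j=h_j(t)$:

$$\begin{aligned}s=\sinh\xi\text{ or }e^\xi:&\qquad s'(\xi)=\frac{h_2xy+h_1(x+y)+h_0}{x-y},\quad h_1^2-h_0h_2=c,\\ s=\xi:&\qquad \xi^2=4(x-h_1)(y-h_2),\\ s=1:&\qquad \xi=h_1x+y/h_1+h_0 .\end{aligned} \tag{21}$$

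When $f_0=0$, the function $n_0$ depends on $\tau$ only, and adding a function of $t$ to $\eta$ makes it zero. There are three families.

**(a) $m_\eta\neq0$, $\kappa=0$.** The conditions (12) say that $\lambda=0$, $A=0$ and $D_{\eta\eta}=-\mu m$. There is no further condition on $\xi$.

**(b) $\kappa\ne0$.** The condition $\Delta=0$ excludes $s=e^\xi$ and leaves $f_0=\lambda=\mu=0$. Take $n_0=0$. Then $b=\kappa\ell_\tau$, and (12) is equivalent by (20) to

$$A_\eta=\kappa\ell,\qquad D_\eta=c\,\ell_\tau,\qquad (\kappa^2+c^2)\,\ell_\tau=0. \tag{22}$$

For $c=1$ this gives $A=\kappa\log m_\eta$ and $D=(\log m_\eta)_\tau$. Either $\kappa^2=-1$ and the $h_j$ are unrestricted, or $\ell_\tau=0$. By Appendix B, the latter condition means

$$\det(h_j,h_j',h_j'')_{j=0,1,2}=0\quad(s=\sinh\xi),\qquad h_1'h_2''=h_2'h_1''\quad(s=\xi).$$

For $s=1$, Appendix B shows that the only solution up to equivalence is

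$$\xi=tx+y/t,\qquad A=\tfrac12\kappa\,(tx-y/t)^2,\qquad D=0. \tag{23}$$

**(c) $m_\eta=0$.** Here $c=\kappa=0$, and a change of $t$ makes $m=1$. Since $z=\int d\xi/s$ satisfies $z_{xy}=0$, changes of $x$ and $y$ give

$$\begin{aligned}s=1:&\qquad \xi=x+y+t,&&\eta=x-y+t,&&n_0=1,\\ s=e^\xi:&\qquad \xi=t-\log(x-y),&&\eta=-(x+y)e^{-t},&&n_0=-\eta .\end{aligned}$$

The pair $(a,e)$ comes from any solution of

$$a_\tau+(n_0a)_\eta=b,\qquad b_\eta=\lambda-2ae,\qquad e_\eta=2ab-\mu .$$

Solutions exist for all $\lambda,\mu$, because those independent of $\tau$ satisfy a regular system of ODEs. These reductions belong to the separated solutions of [4, §3.2].

**The condition $\Delta=0$ is sufficient.** For $c=0$, family (c) covers $\kappa=0$, and (23) covers $\kappa\ne0$. For $c=1$ we must realize $\lambda=\mu=0$ with arbitrary $\kappa$. Take

$$\cosh\xi=\frac{x+y-2t}{y-x},\qquad \eta=\tfrac12\log\big[(x-t)(y-t)\big]\qquad(s=\sinh\xi),$$

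$$\xi^2=4(x-t)y,\qquad \eta=\tfrac12\log\frac{x-t}{y}\qquad(s=\xi).$$

In both cases $m=-e^{-\eta}$, so (12) holds with $a=-\kappa$ and $b=e=0$. The reduction is simply

$$u=U(\xi)-\kappa\eta,\qquad v=V(\xi).$$

This proves (ii). Part (iv) follows from Section 2.4 and Appendix A, with $\lambda=0$ in the first two cases.

### 3.3. Degeneration from the master reduction

Move the origin of $\xi$ to a regular point, and normalize $s(0)=1$, $g(0)=0$. Then

$$k^2=f_0^2-c,\qquad s=\cosh k\xi+f_0\frac{\sinh k\xi}{k},\qquad g=\frac{\sinh k\xi}{ks}.$$

Near $\xi=0$, the coefficients of (3) therefore depend analytically on $(c,f_0,\kappa,\lambda,\mu)\in\mathbb C^5$. By (ii), the reduced systems are exactly the points of the hypersurface $\Delta=0$.

This hypersurface is irreducible, since $\Delta$ has degree one in $\lambda$ with coprime coefficients. The master reductions form its nonempty Zariski-open subset $c(f_0^2-c)\neq0$. Such a subset of an irreducible complex variety is dense in the usual topology [8, Theorem 2.33]. This proves (iii) and completes the proof of the theorem. $\square$

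*Remark.* For $c=1$, the function $V'$ of [1] is our $r$, and the constants are related by $(\kappa,\lambda,\mu)=(K_5,2K_6,-2K_7)$. So (4) is the constraint $K_6=2K_5K_7$ found in [1, §4], where it is said to leave the parameters free.

However, the identification with $C_{\rm VI}$ in [1, §3.3], which makes $d_3$ proportional to $K_6$, is carried out after a translation of $V'$ has removed $K_7$. That translation replaces $K_6$ by $K_6-2K_5K_7$, so the constraint says precisely that $d_3=0$. The constant $k$ cannot supply a fourth parameter, since rescaling $\xi$ removes it.

## 4. Conclusion

In the coordinates $(\xi,\eta,\tau)$, the determining equations separate. All reductions of (1) then lie in the single family (3), subject to the single condition (4), and the master reductions are dense among them.

The equations $P_{\rm II}$, $P_{\rm III}$ and $P_{\rm IV}$ occur with free parameters, whereas $P_{\rm V}$ and $P_{\rm VI}$ occur with $\alpha+\beta=0$. We do not know whether a substitution more general than (2) can remove this restriction.

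## Appendix A. The equations of Chazy and Painlevé

Up to constant rescalings and a translation of $z$, Chazy's equations [9] are (17) with the following data (the names are those of [1]):

$$\begin{aligned}C_{\rm VI}:&\qquad \Pi=w^4+d_2w^2+2d_3w+d_4,&&\Lambda^2=\coth^2\!z\,\Big(w-\frac{d_1}{\cosh z}\Big)^2,\\ C_{\rm III}:&\qquad \deg\Pi\le2,&&\Lambda^2=w^2/z^2 .\end{aligned}$$

With $\vartheta=X\,d/dX$, the Painlevé equations used above are

$$\begin{aligned}P_{\rm II}:&\quad Y_{XX}=2Y^3+XY+\alpha,\\ P_{\rm III}:&\quad \vartheta^2\log Y=\alpha XY+\beta X/Y+\gamma X^2Y^2+\delta X^2/Y^2,\\ P_{\rm IV}:&\quad Y_{XX}=\frac{Y_X^2}{2Y}+\frac32Y^3+4XY^2+2(X^2-\alpha)Y+\frac\beta Y,\\ P_{\rm V}:&\quad \vartheta^2Y=\Big(\frac1{2Y}+\frac1{Y-1}\Big)(\vartheta Y)^2+(Y-1)^2\Big(\alpha Y+\frac\beta Y\Big)+\gamma XY+\delta X^2\frac{Y(Y+1)}{Y-1}.\end{aligned}$$

For $P_{\rm VI}$ we use Okamoto's form [10]. It is the Hamiltonian system in $(Y,P)$ defined by

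$$\begin{aligned}X(X-1)\mathcal H={}&Y(Y-1)(Y-X)P^2\\&-\big[\theta_0(Y-1)(Y-X)+\theta_1Y(Y-X)+(\theta_X-1)Y(Y-1)\big]P\\&+\tfrac14\big[(\theta_0+\theta_1+\theta_X-1)^2-\theta_\infty^2\big](Y-X),\end{aligned} \tag{24}$$

with $(2\alpha,-2\beta,2\gamma,1-2\delta)=(\theta_\infty^2,\theta_0^2,\theta_1^2,\theta_X^2)$.

The links between the equations of Chazy and Painlevé are classical [9, 11, 12]. The two that we need follow quickly from (16). The functions $W_\pm=\dot w\pm iS$ satisfy

$$W_+W_-=\Pi,\qquad \dot W_\pm=\tfrac12\Pi'\pm2i\Lambda W_\pm .$$

Factor $\Pi=\Pi_1\Pi_2$, and write $W_+=\psi\Pi_1$ and $W_-=\Pi_2/\psi$. Then (16) is equivalent to

$$2\dot w=\psi\Pi_1+\Pi_2/\psi,\qquad 2\dot\psi/\psi=\Pi_2'/\psi-\psi\Pi_1'+4i\Lambda. \tag{25}$$

**From $C_{\rm VI}$ to $P_{\rm VI}$.** Put $w=2i\omega$, and let $2i\omega_j$ be the roots of $\Pi$, so that $\sum\omega_j=0$. Set

$$F=(\omega-\omega_1)(\omega-\omega_2),\qquad G=(\omega-\omega_3)(\omega-\omega_4),$$

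$$\Pi_1=-4iF,\qquad \Pi_2=4iG,\qquad Y=e^\xi\psi,\qquad X=e^{2\xi}.$$

Since $e^\xi\,d/dz=X(X-1)\,d/dX$, the system (25) becomes

$$\begin{aligned}X(X-1)\,\omega_X&=-YF+XG/Y,\\ X(X-1)\,Y_X/Y&=YF_\omega+XG_\omega/Y-2(X+1)\omega+(\tfrac12-i\kappa)(X-1).\end{aligned}$$

This system is Hamiltonian in $(\log Y,\omega)$, with

$$X(X-1)\mathcal H=YF+XG/Y-(X+1)\omega^2+(\tfrac12-i\kappa)(X-1)\omega .$$

The canonical substitution $\omega=\omega_3+YP$ turns this into (24), up to an added function of $X$, with

$$\theta_\infty=\omega_1-\omega_2,\qquad \theta_0=\omega_4-\omega_3,\qquad \theta_1,\ \theta_X=\tfrac12+\omega_1+\omega_2\mp i\kappa .$$

To check the term linear in $P$, evaluate its coefficient at $Y=0,1,X$. The map $(\omega_j,\kappa)\mapsto(\theta_\infty,\theta_0,\theta_1,\theta_X)$ is an affine bijection onto $\mathbb C^4$. Thus $C_{\rm VI}$ is an algebraic transform of the most general $P_{\rm VI}$.

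Finally, $d_3=0$ holds exactly when the roots can be numbered so that $\omega_3=-\omega_1$ and $\omega_4=-\omega_2$. This says that $\theta_0=\theta_\infty$, with $\theta_\infty,\theta_1,\theta_X$ free. So $d_3=0$ yields all the equations $P_{\rm VI}$ with $\alpha+\beta=0$.

**From $C_{\rm III}$ to $P_{\rm III}$.** For $\mu\ne0$, take $\Pi_1=w-w_1$ and $\Pi_2=-2\mu(w-w_2)$. The roots $w_1,w_2$ are arbitrary. The second equation of (25) reads

$$z\dot\psi/\psi=-z(\mu/\psi+\psi/2)-2iw .$$

Apply $z\,d/dz$ and use both equations (25). The terms in $w$ cancel, leaving $P_{\rm III}$ for $(Y,X)=(\psi,z)$, with

$$(\alpha,\beta,\gamma,\delta)=\big(iw_1-\tfrac12,\ -\mu(1+2iw_2),\ \tfrac14,\ -\mu^2\big).$$

## Appendix B. The reduced variable

**Proof of (21).** By (8), $\eta_{xy}=0$ and $\rho=-s^2\eta_x\eta_y$. Hence

$$(\log\rho)_{xy}=2(\log s)_{xy}=2k^2\rho .$$

For $k=0$, $\rho$ is a function of $x$ times a function of $y$. For $k=1$, Liouville's formula [13] gives $\rho=-\varphi'(x)\psi'(y)/(\varphi-\psi)^2$. Since $\rho_t=0$, changes of $x$ and $y$ make $\rho=1$ or $\rho=-(x-y)^{-2}$ respectively.

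Let $\Phi$ be the primitive $\cosh\xi$, $\xi^2/2$, $e^\xi$ or $\xi$ of $s$. The equations $\xi_x\xi_y=\rho$ and $\xi_{xy}=f\rho$ are equivalent to

$$\Phi_x\Phi_y=s^2\rho,\qquad \Phi_{xy}=2s'\rho. \tag{26}$$

Moreover, $\Phi_x/\rho=-1/\eta_y$ is independent of $x$, and $\Phi_y/\rho=1/\eta_x$ is independent of $y$.

For $k=0$, it follows that $\Phi$ is affine in $x$ and in $y$, and (26) gives the last two lines of (21).

For $k=1$, it follows that $(x-y)\Phi$ is affine in $x$ and in $y$. So $\Phi$ is the fraction in (21) plus a function of $t$. That fraction satisfies

$$\Phi_{xy}=2\rho\Phi,\qquad \Phi_x\Phi_y=\rho\,(\Phi^2-h_1^2+h_0h_2).$$

Since $s'=\Phi$ and $s^2=\Phi^2-c$, the equations (26) say that the added function vanishes and that $h_1^2-h_0h_2=c$.

**The condition $\ell_\tau=0$ for $c=1$.** Here $n=-fm_\eta$, so

$$\Phi_t=sm,\qquad \Phi_{tt}=sm_\tau+s'(m^2-m_\eta^2),$$

and $m^2-m_\eta^2$ depends on $\tau$ only. Now $\ell_\tau=0$ means that $m_\tau/m$ depends on $\tau$ only. Since $s$ and $s'$ are linearly independent, this holds exactly when $\Phi_{tt}$ is a combination of $\Phi_t$ and $s'$ with coefficients depending on $t$. Substituting (21) gives the two conditions stated in family (b).

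**The condition $\ell_\tau=0$ for $s=1$.** Here $m_\eta=h_1'/h_1\neq0$, so we may take $h_1=t$. Then $\ell=t\xi_t$, $\ell_\eta=1$ and $n=\xi/t$. Therefore

$$t\ell_\tau=t\ell_t-\xi=(t\partial_t)^2h_0-h_0 .$$

This vanishes exactly when $h_0$ is a linear combination of $t$ and $1/t$. Translations of $x$ and $y$ remove such an $h_0$, which gives (23).
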